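\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newcommand{\AND}{\textsc{And}}
\newcommand{\OR}{\textsc{Or}}
\newcommand{\XOR}{\textsc{Xor}}
\newcommand{\aop}{\textsc{And}-\textsc{Or} path}
\newcommand{\N}{\mathbb N}

\title{The Optimum Trade-Off Between Depth, Size, and Fanout\\ of Binary Adders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-bit adder circuit computes the carry bits of a binary addition, each of which is an \aop{}, from the generate and propagate signals. Such circuits are compared by depth, size, and fanout. Depth $\log n+\log\log n+O(1)$ is known to be achievable, but only with a fanout that grows with $n$. For constant fanout, the best known depth is $\log n+O(\sqrt{\log n})$, due to Held and Spirkl.

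We determine the trade-off between the three measures for circuits of two-input \AND{} and \OR{} gates with arbitrary negations, up to an additive constant in depth and a constant factor in size. The minimum depth is $\log n+\log\log n\pm O(1)$ for every fanout bound $f\ge 2$. For every depth $d$ above this threshold, the minimum size is
\[
\Theta\Bigl(n+\frac{n^2\log^2 n}{2^d}\Bigr)\quad\text{for } f=2,
\qquad\qquad \Theta(n)\quad\text{for } f\ge 3 .
\]
Thus, fanout three allows optimum depth and linear size simultaneously, whereas the optimum depth of linear-size adders with fanout two is $\log n+2\log\log n\pm O(1)$. Our circuits are monotone. If \XOR{} gates are admitted, the lower bound on the size loses at most a factor of $O(\log\log n)$, so the term $2\log\log n$ is asymptotically optimum for arbitrary two-input gates.
\end{abstract}

\noindent\textit{Keywords:} adder circuits, \aop{}s, fanout, size-depth trade-off

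\section{Introduction}

Adding the binary numbers $\sum_{i<n}a_i2^i$ and $\sum_{i<n}b_i2^i$ amounts to finding their carry bits. In terms of the generate signals $g_i=a_i\land b_i$ and the propagate signals $p_i=a_i\oplus b_i$, these are $c_0=0$ and
\begin{equation}\label{eq:carry}
c_{i+1}=g_i\lor(p_i\land c_i)=g_i\lor\bigl(p_i\land\bigl(g_{i-1}\lor(p_{i-1}\land\dots(p_1\land g_0)\dots)\bigr)\bigr).
\end{equation}
A function of this shape is an \emph{\aop{}}. Following common usage, we regard the $g_i$ and $p_i$ as independent inputs and call a circuit with outputs $c_1,\dots,c_n$ an \emph{adder circuit}. All logarithms are binary.

The depth of an adder models its speed, the size its area and power consumption, and the fanout the load on a single gate. Brenner, Hermann, and Silvanus~\cite{BHS} study depth in isolation. They give an exact algorithm and find the optimum depths of $2^k$-bit adders for $k\le13$. Their adders have a separate circuit for each carry bit, so the size is at least quadratic and the fanout at least linear. They close by asking about size, fanout, and the trade-off between the objectives.

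Fanout cannot be treated as an afterthought. A signal with $F$ successors needs a repeater tree of depth about $\log F$. For $F$ linear in $n$, this is as much as the depth of the whole adder. In this work, we count repeaters in both depth and size, and we determine the trade-off.

\subsection{Previous Work}

Table~\ref{tab} lists the main constructions. The classical adders with fanout two~\cite{KS,BK} are built from prefix gates, and no such adder has depth below $1.44\log n-1$ (see~\cite{HS}). Khrapchenko~\cite{Kh67} reached depth $\log n+O(\sqrt{\log n})$ with linear size. Grinchuk~\cite{Gr} computes a single carry bit with depth $\log n+\log\log n+O(1)$, and Brenner and Hermann~\cite{BH} extend his recursion to input arrival times. Hermann~\cite{He} (see also~\cite{BS}) obtains linear size with an additional depth of $\log\log\log n+O(1)$. None of these non-prefix adders has constant fanout.

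The general fanout reduction of Hoover, Klawe, and Pippenger~\cite{HKP} multiplies the depth by a constant. The first adders with fanout two and depth $(1+o(1))\log n$ are those of Held and Spirkl~\cite{HS}. To our knowledge, their second-order term $O(\sqrt{\log n})$ has not been improved for any constant fanout.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
 & Depth & Size & Fanout\\
\midrule
Kogge and Stone~\cite{KS} & $2\log n$ & $O(n\log n)$ & $2$\\
Brent and Kung~\cite{BK} & $4\log n$ & $O(n)$ & $2$\\
Khrapchenko~\cite{Kh67} & $\log n+O(\sqrt{\log n})$ & $O(n)$ & unbounded\\
Grinchuk~\cite{Gr}, bit by bit & $\log n+\log\log n+O(1)$ & $O(n^2\log n)$ & unbounded\\
Hermann~\cite{He} & $\log n+\log\log n+O(\log\log\log n)$ & $O(n)$ & unbounded\\
Held and Spirkl~\cite{HS} & $\log n+O(\sqrt{\log n})$ & $O(n)$ & $2$\\
\midrule
This work & $\log n+\log\log n+O(1)$ & $O(n\log n)$ & $2$\\
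 & $\log n+2\log\log n+O(1)$ & $O(n)$ & $2$\\
 & $\log n+\log\log n+O(1)$ & $O(n)$ & $3$\\
\bottomrule
\end{tabular}
\caption{Adder circuits on $n$ bits. The last three rows are Pareto-optimum, up to the constants hidden in the $O$-terms, among all circuits without \XOR{} gates.}\label{tab}
\end{table}

Regarding lower bounds, Commentz-Walter~\cite{CW} showed that the product of size and depth of a monotone formula for $c_n$ is $\Omega(n\log^2n)$. Hence, monotone adders need depth $\log n+\log\log n-O(1)$. With negations, the bounds of Commentz-Walter and Sattler~\cite{CWS} and Khrapchenko~\cite{Kh07} exceed $\log n$ only by a term of order $\log\log\log n$.

Trade-offs involving fanout have been studied for prefix graphs, where one application of an associative operator counts as a gate. See Fich~\cite{Fi} for upper and lower bounds, Han and Carlson~\cite{HC} for an interpolation between \cite{KS} and \cite{BK}, and Bund, Lenzen, and Medina~\cite{BLM} for linear size and optimum depth with constant fanout. These results do not determine the trade-off for logic gates.

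\subsection{Our Contributions}

For every $d\ge\log n+\log\log n+O(1)$, we construct monotone adders of depth at most $d$ with fanout two and size $O(n+n^2\log^2n/2^d)$, and with fanout three and size $O(n)$. We prove that both the range of $d$ and the sizes are best possible, even if negations are allowed (Theorem~\ref{thm:main}).

In particular, bounding the fanout by two costs only a constant in depth, and the cheapest adders of this depth have size $\Theta(n\log n)$. Each further level of depth halves the necessary size, until it becomes linear at depth $\log n+2\log\log n$. For arbitrary two-input gates, which is the model of~\cite{HS}, we show that linear size and fanout two require depth $\log n+2\log\log n-\log\log\log n-O(1)$. So the term $O(\sqrt{\log n})$ of Held and Spirkl can be replaced by $2\log\log n+O(1)$, and the coefficient $2$ cannot be lowered.

The size bound has a simple explanation. In a shallow adder, a typical input is joined to a typical output by $\Omega(\log n)$ paths, each with $\Omega(\log n)$ gates. With fanout two, a gate lies on only $O(2^d)$ paths. To match this count, we prove a general duplication theorem. It bounds the fanout of a circuit at the price of an additive constant in depth, provided that no input starts too many paths. We then design a circuit that meets this condition.

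Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:dup} contains the duplication theorem, Section~\ref{sec:blocks} the formulas that we use as components, and Section~\ref{sec:adder} the adder. The lower bounds are proven in Section~\ref{sec:lower}, and Section~\ref{sec:tradeoff} combines the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Circuits and Formulas}

A \emph{circuit} is an acyclic digraph with three kinds of vertices: \emph{inputs} with no incoming edge, \emph{gates} with one or two incoming edges, and \emph{outputs} with one incoming and no outgoing edge. A gate with one incoming edge is a \emph{repeater} (the identity) or an inverter. The \emph{size} is the number of gates, the \emph{depth} is the largest number of gates on a path, and the \emph{fanout} is the largest out-degree of a vertex.

A circuit is \emph{monotone} if it has only \AND{} gates, \OR{} gates, and repeaters. It is a \emph{De Morgan circuit} if each two-input gate is an \AND{} or \OR{} gate, possibly with negated inputs or output. In a \emph{general circuit}, all two-input gates are allowed. Inputs that are fixed to constants can be eliminated without increasing size, depth, or fanout.

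A \emph{formula} is a binary tree of two-input gates whose leaves are labeled with literals. Unfolding a circuit from one of its outputs and absorbing the one-input gates gives a formula of no larger depth. Its leaves correspond to the paths from the inputs to this output. For a De Morgan circuit, we push the negations to the leaves and obtain a \emph{De Morgan formula}, which has only \AND{} and \OR{} gates. If each leaf has an \emph{arrival time} in $\N=\{0,1,\dots\}$, the \emph{delay} of a gate is one more than the maximum delay of its children, where the delay of a leaf is its arrival time. A formula with delay $h$ at its root has at most $2^h$ leaves.

We use two known results. The first is Kraft's inequality. The usual proof, which places the leaves greedily by increasing depth, applies to forests as well as to trees.

\begin{proposition}[Kraft~\cite{Kr}]\label{kraft}
Let $f\ge2$ and $q,t_1,\dots,t_k\in\N$ with $\sum_i f^{-t_i}\le q$. Then there is a forest of at most $q$ rooted trees, in which each vertex has at most $f$ children, and whose leaves have depths $t_1,\dots,t_k$.
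\end{proposition}

\begin{theorem}[Held and Spirkl~\cite{HS}]\label{thm:hs}
There are monotone $n$-bit adder circuits with fanout two, size $O(n)$, and depth $\log n+o(\log n)$.
\end{theorem}

\subsection{Carry Functions of Intervals}

\begin{definition}
Let $I=[i,j)$ be a non-empty interval of bit positions and $z\in\{0,1\}$. By $G^z_I$, we denote the value of $c_j$ given by the recursion $c_{k+1}=g_k\lor(p_k\land c_k)$ when it is started with $c_i=z$. Moreover, let $A_I:=\bigwedge_{k\in I}p_k$ and $O_I:=\bigvee_{k\in I}g_k$.
\end{definition}

Thus, $c_j=G^0_{[0,j)}$. If $(g_k,p_k)=(0,1)$ for all $k\in I$, then $G^z_I=z$, $A_I=1$, and $O_I=0$. Otherwise, the most significant other position decides. If it has $g_k=1$, then $G^0_I=G^1_I=O_I=1$. If it has $g_k=p_k=0$, then $G^0_I=G^1_I=A_I=0$. Checking these three cases yields the following identities.

\begin{observation}
We have $G^1_I=G^0_I\lor A_I$. If $J$ is split into a more significant interval $H$ and a less significant interval $L$, then
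\begin{equation}\label{eq:split}
G^z_J=G^0_H\lor(A_H\land G^z_L)=G^1_H\land(O_H\lor G^z_L).
\end{equation}
\end{observation}

\section{Duplication Theorem}\label{sec:dup}

A signal that is needed many times can be distributed by repeaters after it has been computed, or it can be computed many times. The second option lets the same gates merge inputs and spread results. This idea goes back to Lupanov~\cite{Lu} and is used for \OR{} trees in~\cite{HS}. We apply it to an arbitrary circuit and compute how many copies each gate needs.

\begin{definition}
A \emph{leveled circuit} is a circuit without outputs, together with a \emph{level} $h(v)\in\N$ and a \emph{demand} $r(v)\in\N$ for each vertex $v$. Inputs have level $0$, and $h(u)<h(v)$ for each edge $(u,v)$. Let $N(u,v)$ be the number of paths from $u$ to $v$, where $N(v,v)=1$. For integers $f\ge2$ and $D>\max_v h(v)$, we define
\[
\omega(v):=f^{-h(v)}+r(v)f^{-D}
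\qquad\text{and}\qquad
\Gamma:=\max_{x\text{ input}}\ \sum_v N(x,v)\,\omega(v).
\]
We call $\Gamma$ the \emph{load}.
\end{definition}

\begin{theorem}[Duplication theorem]\label{thm:dup}
Let $C$ be a leveled circuit, and let $f$, $D$, and $\Gamma$ be as above. Put $\theta(h):=\sum_{t=0}^h(2/f)^t$. There is a circuit $C'$, made of repeaters and copies of the gates of $C$, in which the function of each vertex $v$ of $C$ appears at $r(v)$ outputs. It has fanout at most $f$, depth at most $D+\lceil\log\Gamma\rceil$, and size
\[
O\Bigl(\sum_v r(v)+\sum_v\theta(h(v))\bigl(1+r(v)f^{h(v)-D}\bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
In reverse topological order, define
\[
q(u):=\Bigl\lceil r(u)f^{h(u)-D}+\sum_{(u,v)\in E(C)}q(v)f^{h(u)-h(v)}\Bigr\rceil .
\]
Then $f^{-h(u)}q(u)\le\omega(u)+\sum_{(u,v)}f^{-h(v)}q(v)$, and induction gives
\begin{equation}\label{eq:q}
q(u)\le f^{h(u)}\sum_v N(u,v)\,\omega(v).
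\end{equation}

Create $q(u)$ copies of each vertex $u$. For each edge $(u,v)$, every copy of $v$ issues a \emph{request} of length $h(v)-h(u)$ to $u$. Each of the $r(u)$ new outputs for $u$ issues a request of length $D-h(u)$. All lengths are positive. By the definition of $q(u)$ and Proposition~\ref{kraft}, there is a forest of at most $q(u)$ trees with one leaf for each request to $u$, at a depth equal to its length. Identify the roots with distinct copies of $u$ and the leaves with the requesting vertices. Turn all other vertices of the forest into repeaters, and bypass each repeater that has only one successor. Then the forest has no more repeaters than leaves.

The fanout is at most $f$. By induction, every path from a copy of an input to a copy of $v$ has at most $h(v)$ gates, and every path to an output has at most $D$ gates. For an input $x$, inequality~\eqref{eq:q} gives $q(x)\le\Gamma$. We produce its copies by a binary repeater tree of depth at most $\lceil\log\Gamma\rceil$ with at most $2q(x)$ gates. This proves the bound on the depth.

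There are at most $2\sum_u q(u)+\sum_u r(u)$ requests, so it remains to bound $\sum_u q(u)$. As a gate has at most two incoming edges, induction on $v$ shows that
\[
\sum_{u:\,h(u)=\ell}N(u,v)\le2^{h(v)-\ell}\qquad\text{for all }\ell .
\]
Together with~\eqref{eq:q}, we obtain
\[
\sum_u q(u)\le\sum_v\omega(v)\sum_{t=0}^{h(v)}2^tf^{h(v)-t}
=\sum_v\theta(h(v))\bigl(1+r(v)f^{h(v)-D}\bigr).\qedhere
\]
\end{proof}

Note that $\theta(h)=h+1$ for $f=2$, while $\theta(h)\le3$ for $f\ge3$. This is the source of the difference between fanout two and fanout three.

\section{\AND-\OR{} Paths on Blocks}\label{sec:blocks}

To keep the load constant, we will assemble the carry bits from signals of blocks of positions. For a block $I$, the signals $G^z_I$ are available later than $A_I$ and $O_I$. The next lemma shows that this costs only a constant factor in $2^{\text{delay}}$, as long as the lag is at most $\log\log n+O(1)$. The recursion is that of Grinchuk~\cite{Gr}; see~\cite{BH} for general arrival times. What we need in addition is that the late signals are never duplicated, and a bound on how often the early ones are.

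\begin{lemma}\label{lem:blocks}
Let $\lambda,h\in\N$, $\Lambda:=2^\lambda$, and $z\in\{0,1\}$. Let an interval $J$ be partitioned into $\ell\ge1$ intervals, called blocks. For each block $I$, let $A_I,O_I$ have arrival time $0$, and let $G^0_I,G^1_I$ have arrival time $\lambda$. If
\[
\ell\,(32\Lambda+2h)\le2^h,
\]
then $G^z_J$ has a monotone formula in these signals with delay at most $h$. For each block $I$, exactly one leaf is labeled $G^0_I$ or $G^1_I$, and at most $h$ leaves are labeled $A_I$ or $O_I$.
\end{lemma}

\begin{proof}
Put $\mu_h:=(16\Lambda+\rho)(2-2^{-\rho})$, where $\rho:=\max\{0,h-\lambda-4\}$. Then $16\Lambda\le\mu_h\le32\Lambda+2h$, so the lemma is the case $k=0$ of the following claim.

\begin{claim}
Let $\circ\in\{\land,\lor\}$, and let $y_1,\dots,y_k$ be further signals with arrival time $0$. If
\begin{equation}\label{eq:cond}
k+\Lambda+\mu_h(\ell-1)\le2^h,
\end{equation}
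then $y_1\circ\dots\circ y_k\circ G^z_J$ has a formula as in the lemma that uses each $y_i$ once.
\end{claim}

We use induction on $h$. For $\ell=1$, Proposition~\ref{kraft} yields a suitable tree of $\circ$-gates. Let $\ell\ge2$. Then $2^h>16\Lambda$, so $\rho=h-\lambda-4\ge1$. Write $\mu:=\mu_h$ and $\mu':=\mu_{h-1}$. We have $\mu'\le\mu\le2\mu'$ and
\[
\mu-\mu'=(16\Lambda+\rho)2^{-\rho}+2-2^{1-\rho}\ge2^{-\rho-1}\mu+1 .
\]
Hence,
\begin{equation}\label{eq:slack}
2^{h-1}\,\frac{\mu-\mu'-1}{\mu}\ge4\Lambda .
\end{equation}
Put $X:=2^h-k-\Lambda$, so that~\eqref{eq:cond} reads $\ell-1\le X/\mu$.

\textbf{Case 1:} $k\ge2^{h-1}$. Combine $2^{h-1}$ of the $y_i$ in a tree of depth $h-1$. The rest of the instance satisfies~\eqref{eq:cond} for $h-1$. One $\circ$-gate joins the two parts.

\textbf{Case 2:} $2^{h-1}-\Lambda<k<2^{h-1}$. Combine all $y_i$ in a tree of depth at most $h-1$. Here $X<2^{h-1}$, so~\eqref{eq:slack} gives $\mu'(\ell-1)\le2^{h-1}\mu'/\mu\le2^{h-1}-\Lambda$. Thus, $G^z_J$ alone satisfies~\eqref{eq:cond} for $h-1$, and again one $\circ$-gate joins the two parts.

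\textbf{Case 3:} $k\le2^{h-1}-\Lambda$, that is, $X\ge2^{h-1}$. Let $j\ge1$ be maximum with $k+\Lambda+\mu'(j-1)\le2^{h-1}$. If $j\ge\ell$, the induction hypothesis applies directly. Otherwise, let $H$ be the union of the $j$ most significant blocks, and let $L:=J\setminus H$. For $\circ=\land$, equation~\eqref{eq:split} gives
\[
y_1\land\dots\land y_k\land G^z_J
=\bigl(y_1\land\dots\land y_k\land G^1_H\bigr)\land\Bigl(\bigvee_{\text{blocks }I\subseteq H}O_I\ \lor\ G^z_L\Bigr).
\]
For $\circ=\lor$, we use the other identity in~\eqref{eq:split}, with $G^0_H$ and the signals $A_I$. The first operand satisfies~\eqref{eq:cond} for $h-1$ by the choice of $j$. The second one has $j$ further signals and $\ell-j$ blocks. The choice of $j$ means
\[
\mu'(j-1)\le X-2^{h-1}<\mu'j .
\]
As $X-2^{h-1}\le X/2$ and $\mu\le2\mu'$, this implies $j\le1+X/\mu$. Using~\eqref{eq:slack}, we get
\begin{align*}
j+\Lambda+\mu'(\ell-j-1)
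&<1+\frac X\mu+\Lambda+\frac{\mu'X}{\mu}-X+2^{h-1}\\
&=2^{h-1}+1+\Lambda-X\,\frac{\mu-\mu'-1}{\mu}\le2^{h-1}.
\end{align*}
So the induction hypothesis applies to both operands. Each block lies in exactly one of $H$ and $L$, and this step adds at most one leaf $A_I$ or $O_I$ per block. This proves the statement on the leaves.
\end{proof}

\section{Construction of the Adder}\label{sec:adder}

We first compute the carry bits at the boundaries of large blocks, each in as many copies as a block has positions. The remaining carry bits are then obtained locally, as in Khrapchenko's adder~\cite{Kh67}.

In the following lemma, $n$ is a sufficiently large power of two, and
\[
\lambda:=\lceil\log\log n\rceil,\qquad s:=4^\lambda,\qquad
\beta:=\lceil\tfrac23\log n\rceil,\qquad B:=2^\beta .
\]
Note that $\log^2n\le s\le B$. An interval is \emph{dyadic} if it has the form $[i2^t,(i+1)2^t)$. Dyadic intervals of length $s$ are \emph{small blocks}, and those of length $B$ are \emph{large blocks}.

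\begin{lemma}\label{lem:skeleton}
There is a monotone leveled circuit with the following properties.
\begin{enumerate}
\item For each multiple $e$ of $B$ with $0<e<n$, a vertex with demand $B$ computes $c_e$. All other demands are $0$.
\item All levels are at most $D_0$, where $\log n+\lambda\le D_0\le\log n+\lambda+O(1)$.
\item We have $\sum_v(h(v)+1)=O(n)$.
\item For all $f\ge2$ and $D>D_0$, the load is $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build the circuit in four steps.

\textbf{Step 1.} For every dyadic interval $I$ with $|I|\le B$, compute $A_I$ and $O_I$ from its two halves, at level $\log|I|$.

\textbf{Step 2.} For $t=1,\dots,\lambda$ and every dyadic interval $I$ of length $4^t$, let $I_3,I_2,I_1,I_0$ be its quarters in order of decreasing significance. By~\eqref{eq:split},
\[
G^0_I=G^0_{I_3}\lor\bigl(A_{I_3}\land G^0_{I_2}\bigr)\lor\bigl(A_{I_3\cup I_2}\land G^0_{I_1}\bigr)\lor\bigl((A_{I_3\cup I_2}\land A_{I_1})\land G^0_{I_0}\bigr).
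\]
We place $A_{I_3\cup I_2}\land A_{I_1}$ at level $2t$, the three products at level $3t$, and a balanced \OR{} tree at levels $3t+1$ and $3t+2$. This is feasible because all operands of the products have level at most $3t-1$. For each small block $I$, we also compute $G^1_I=G^0_I\lor A_I$ at level $3\lambda+3$.

\textbf{Step 3.} For a small block, the signals $A_I,O_I$ have level $2\lambda$, and $G^0_I,G^1_I$ follow at most $\lambda+3$ levels later. For each large block $J$, compute $G^0_J$ and $G^1_J$ from its $B/s$ small blocks by Lemma~\ref{lem:blocks}, with $\lambda+3$ in place of $\lambda$. As $2^\lambda\ge\log n$, the lemma applies with delay $h_1:=\log(B/s)+\lambda+\kappa$ for a constant $\kappa$. The level of a new gate is its delay plus $2\lambda$. So these levels are larger than $2\lambda$ and at most $\beta+\lambda+\kappa$.

\textbf{Step 4.} For a large block, the signals $A_J,O_J$ have level $\beta$, and $G^0_J,G^1_J$ follow at most $\lambda+\kappa$ levels later. For each $e$, compute $c_e=G^0_{[0,e)}$ from the large blocks in $[0,e)$ by Lemma~\ref{lem:blocks}, with $\lambda+\kappa$ in place of $\lambda$. The lemma applies with delay $h_2:=\log(n/B)+\lambda+\kappa'$ for a constant $\kappa'\ge\kappa$. The level of a new gate is its delay plus $\beta$.

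With $D_0:=\log n+\lambda+\kappa'$, the first two statements hold.

The inputs and the gates of Steps 1 and 2 contribute $O\bigl(\sum_t(t+1)n/2^t\bigr)=O(n)$ to the sum in the third statement. Step 3 creates at most $2(n/B)2^{h_1}=O(n/\log n)$ gates, and Step 4 at most $(n/B)2^{h_2}=O(n^{2/3}\log n)$. As all levels are $O(\log n)$, the third statement follows.

For the last statement, it suffices to consider $f=2$. Fix an input $x$. We bound $\sum_vN(x,v)2^{-h(v)}$ step by step.

In Step 1, $x$ reaches one gate per level, by a unique path. These gates and $x$ itself contribute at most $2$.

In round $t$ of Step 2, $x$ reaches at most eight gates, all of level at least $2t$. The number of paths from $x$ to $G^0_I$ exceeds that to the corresponding quarter by at most $3$. Hence, each of these gates is reached by at most $3t+2$ paths, and the contribution is $\sum_tO(t4^{-t})=O(1)$.

In Step 3, $x$ reaches only the two formulas of its large block. In each of them, it reaches at most $h_1$ leaves of type $A$ or $O$, by one path each, and one leaf of type $G$, by at most $3\lambda+2$ paths. So $O(\log n)$ paths enter these formulas. Each of them has a unique continuation to the root, through gates of distinct levels larger than $2\lambda$. The contribution is therefore $O(\log n)\cdot2^{-2\lambda}=O(1)$. We also see that $x$ has $O(\log n)$ paths to each signal $G^z_J$.

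In the same way, at most $h_2+O(\log n)=O(\log n)$ paths from $x$ enter each formula of Step 4. There are fewer than $n/B$ such formulas, and their gates have levels larger than $\beta$. They contribute $O(n\log n/B^2)=O(1)$.

Finally, we have just seen that $N(x,c_e)=O(\log n)$. So the demands contribute
\[
\sum_eN(x,c_e)\,B\,2^{-D}=O(n\log n/2^{D_0})=O(1)
\]
to the load.
\end{proof}

\begin{theorem}\label{thm:upper}
There is a constant $K$ such that the following holds for all $n\ge4$ and all integers $d\ge\log n+\log\log n+K$. There are monotone $n$-bit adder circuits of depth at most $d$
\begin{enumerate}
\item with fanout two and size $O(n+n^2\log^2n/2^d)$, and
\item with fanout three and size $O(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Padding with constant inputs and enlarging $K$, we may assume that $n$ is a sufficiently large power of two. Let $f\in\{2,3\}$ and $D>D_0$. Apply Theorem~\ref{thm:dup} to the circuit of Lemma~\ref{lem:skeleton}. We obtain a circuit with fanout $f$ and depth $D+O(1)$ that provides each $c_e$ at $B$ outputs. The demands sum to at most $n$. Thus, the size is $O(n)$ for $f=3$, and for $f=2$ it is
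\[
O\bigl(n+n(D_0+1)2^{D_0-D}\bigr)=O\bigl(n+n^2\log^2n/2^D\bigr).
\]

For each large block $[e,e+B)$, take two $B$-bit adders from Theorem~\ref{thm:hs}. The first one computes $G^0_{[e,i)}$ for $e<i\le e+B$. The second one receives the same propagate signals and the generate signals $p_e,0,\dots,0$, so it computes $A_{[e,i)}$ for the same $i$. These adders have total size $O(n)$ and depth $(\frac23+o(1))\log n\le D$. For $e=0$, the first adder yields the carry bits. For $e>0$, we compute
\[
c_i=G^0_{[e,i)}\lor\bigl(A_{[e,i)}\land c_e\bigr)\qquad(e<i\le e+B),
\]
using a different copy of $c_e$ for each $i$. Each input serves a bounded number of sub-circuits, which takes $O(n)$ further repeaters and constant depth.

The total depth is at most $D+K'$ for a constant $K'$. We choose $D:=d-K'$, which exceeds $D_0$ if $K$ is large enough.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first bound the number of leaves of a shallow formula for one carry bit, and then count paths in the adder. For monotone circuits, the first part follows from~\cite{CW}. To cover negations and \XOR{} gates, we need different arguments.

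\subsection{De Morgan Formulas}

Fix a De Morgan formula $F$ for $c_n$. For a vertex $v$ and $z\in\{0,1\}$, a \emph{$z$-certificate} of $v$ is a set of leaves, defined recursively. For a leaf, it is the leaf itself. For an \AND{} gate with $z=1$ or an \OR{} gate with $z=0$, it is a union of $z$-certificates of both children. Otherwise, it is a $z$-certificate of one child. Thus, $v$ has value $z$ if and only if all leaves of some $z$-certificate of $v$ have value $z$.

Let $\gamma_z(v)$ be the maximum size of a $z$-certificate of $v$, and let $\gamma(v):=\min\{\gamma_0(v),\gamma_1(v)\}$. A \emph{cut} is a set of vertices that meets every path from a leaf to the root.

\begin{lemma}\label{lem:cut}
Every cut $U$ of $F$ satisfies $\sum_{u\in U}\gamma(u)\ge n$.
\end{lemma}

\begin{proof}
Let $m:=2n-1$ and $(t_1,\dots,t_m):=(g_0,p_1,g_1,\dots,p_{n-1},g_{n-1})$. Call $t_i$ \emph{active} if $t_i=i\bmod2$. By~\eqref{eq:carry}, $c_n$ is the value of the active input with the largest index, or $0$ if there is none. For $u\in U$, choose $z(u)$ with $\gamma_{z(u)}(u)=\gamma(u)$.

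We start with no active input and activate inputs one at a time. Meanwhile, we maintain a set $Z$ of inputs that may no longer change. As soon as a vertex $u\in U$ has value $z(u)$, initially or after a step, we \emph{lock} it: we add to $Z$ the variables of a $z(u)$-certificate whose leaves currently have value $z(u)$. A locked vertex keeps its value, so $|Z|\le\sum_{u\in U}\gamma(u)$ at all times.

Let $i_0:=0$. In step $k\ge1$, we activate $t_{i_k}$, where $i_k>i_{k-1}$ is the smallest index such that $i_k-i_{k-1}$ is odd and $t_{i_k}\notin Z$. We stop if there is no such index. Each step changes $c_n$, and hence the value of some $u\in U$. This vertex was not locked, so it changes to $z(u)$. Its certificate must involve $t_{i_k}$, as otherwise $u$ would have had this value before. So $t_{i_k}$ enters $Z$.

At the end, $Z$ contains every input $t_i$ for which $i_{k-1}<i\le i_k$ and $i-i_{k-1}$ is odd. These are at least half of the inputs in this range. The same holds for the range after the last activated input. Thus, $|Z|\ge\lceil m/2\rceil=n$.
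\end{proof}

\begin{lemma}\label{lem:demorgan}
A De Morgan formula for $c_n$ of depth at most $4\log n$ has $\Omega(n\log n)$ leaves.
\end{lemma}

\begin{proof}
Let $M$ be the number of leaves, and denote the children of a gate $v$ by $v'$ and $v''$. The quantity $\gamma_1$ is additive at \AND{} gates and is the maximum over the children at \OR{} gates. By induction,
\[
M=\gamma_1(\text{root})+\sum_{\text{\OR{} gates }v}\min\{\gamma_1(v'),\gamma_1(v'')\}.
\]
The dual identity holds for $\gamma_0$ and the \AND{} gates. Adding both, we obtain
\begin{equation}\label{eq:waste}
2M\ge\sum_{\text{gates }v}\min\{\gamma(v'),\gamma(v'')\}.
\end{equation}

Define $\nu(v):=1$ for leaves and $\nu(v):=\min\{\gamma(v),\nu(v')+\nu(v'')\}$ for gates. By induction, $\nu(\text{root})=\sum_{u\in U}\gamma(u)$ for some cut $U$, so $\nu(\text{root})\ge n$ by Lemma~\ref{lem:cut}. Send $n$ tokens from the root to the leaves such that the number $\varphi(v)$ of tokens passing any vertex $v$ is at most $\nu(v)$. This is possible since $\nu(v)\le\nu(v')+\nu(v'')$. The tokens end in distinct leaves, and $\varphi\le\gamma$.

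At each gate, mark the edge to a child with the smaller value of $\varphi$ by $1$ and the other edge by $0$. Let $\ell:=\lfloor4\log n\rfloor$. Record the path of each token as a binary string, padded with zeros to length $\ell$. These $n$ strings are distinct, and their total number of ones is $\sum_v\min\{\varphi(v'),\varphi(v'')\}$. By~\eqref{eq:waste}, this is at most $2M$.

On the other hand, the binary entropy of $1/32$ is less than $0.21$. So at most $2^{0.21\ell}\le n^{0.84}$ strings of length $\ell$ have at most $\ell/32$ ones. For large $n$, it follows that $2M\ge(n/2)(\ell/32)$.
\end{proof}

\subsection{General Formulas}

For arbitrary gates, we show that a formula with few leaves treats two bit positions symmetrically. Finding symmetric restrictions is the method of Hodes and Specker~\cite{HoS} and Pudl\'ak~\cite{Pu}. Here, the bound on the depth replaces their Ramsey-type arguments.

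\begin{lemma}\label{lem:general}
A formula for $c_n$ with arbitrary two-input gates and depth at most $d$ has at least $\frac n8\cdot\frac{\log(n/4)}{\log(4d+4)}$ leaves.
\end{lemma}

\begin{proof}
Let $x^*$ be the input with $(g_j,p_j)=(0,1)$ for all $j$. We will change positions to one of the two \emph{states} $(1,1)$ and $(0,0)$. For a vertex $v$, put $\delta_v(x):=v(x)\oplus v(x^*)$. A gate $v$ with children $u,w$ satisfies
\[
\delta_v=\alpha_{uv}\delta_u\oplus\alpha_{wv}\delta_w\oplus\alpha_v\delta_u\delta_w
\]
for constants $\alpha_{uv},\alpha_{wv},\alpha_v\in\{0,1\}$. Call the edge $(u,v)$ \emph{blocked} if $\alpha_{uv}=0$.

Let $k_j\ge1$ be the number of leaves that read $g_j$ or $p_j$, and let $T_j$ be the union of their paths to the root. A \emph{branching} of $T_j$ is a gate with both children in $T_j$. The vertices of $T_j$ split into $2k_j-1$ paths, called \emph{segments}. Each starts at the root or at a child of a branching, and descends to the next branching or leaf. The \emph{type} of $j$ consists of the ordered binary tree formed by the segments and, for each segment, of
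\begin{itemize}
\item its length,
\item the position of its lowest blocked edge, if there is one, and
\item the map $\varepsilon$ that assigns to each of the two states the value of $\delta$ at the lower end of the segment when only position $j$ is changed to this state.
\end{itemize}
There are at most $4^k(4(d+1)^2)^{2k-1}\le(4d+4)^{4k}$ types with $k$ leaves.

\begin{claim}
Distinct positions have distinct types.
\end{claim}

Suppose that $i<j$ have the same type. Change position $i$ to state $\sigma$ and position $j$ to state $\tau$. Consider two corresponding segments of $T_i$ and $T_j$ that start at the same vertex. We show by induction from the leaves that $\delta$ at this vertex is symmetric in $(\sigma,\tau)$. Along the common part of the two segments, all side inputs have $\delta=0$. So it suffices to prove symmetry at their lowest common vertex $v$.

If the segments coincide, then $v$ is a branching of both trees, because no leaf belongs to both. Each child of $v$ starts a pair of corresponding segments, and the induction hypothesis applies.

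Otherwise, as the segments have equal length, they continue from $v$ to different children $u\in T_i\setminus T_j$ and $w\in T_j\setminus T_i$. If their lowest blocked edges lie below $u$ and $w$, then $\delta_u=\delta_w=0$. If not, then $\delta_u=\varepsilon(\sigma)$ and $\delta_w=\varepsilon(\tau)$, and the edges $(u,v)$ and $(w,v)$ are both blocked or both unblocked. In either case, $\delta_v$ is symmetric.

Applying this to the topmost segments shows that $c_n$ is symmetric in $(\sigma,\tau)$. But $c_n=1$ for $\tau=(1,1)$ and $c_n=0$ for $\tau=(0,0)$, regardless of $\sigma$. This contradiction proves the claim.

Hence, at most $2(4d+4)^{4k}$ positions have $k_j\le k$. For $k=\frac{\log(n/4)}{4\log(4d+4)}$, this number is $n/2$, and the lemma follows.
\end{proof}

\subsection{Counting Paths}

\begin{theorem}\label{thm:lower}
An $n$-bit adder circuit with fanout two and depth at most $d$ has size $\Omega(n+n^2\log^2n/2^d)$ if it is a De Morgan circuit. If it is a general circuit, it has size $\Omega\bigl(n+n^2\log^2n/(2^d\log\log n)\bigr)$.
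\end{theorem}

\begin{proof}
The functions $c_2,\dots,c_n$ are distinct and are not inputs, so the size is at least $n-1$. This proves the theorem for $d>3\log n$. Let $d\le3\log n$, and let $n$ be large.

For $i\ge n/2$, unfolding the circuit from $c_i$ gives a formula of depth at most $4\log i$. By Lemmas~\ref{lem:demorgan} and~\ref{lem:general}, at least $M$ paths lead from the inputs to this output, where $M=\Omega(n\log n)$ for De Morgan circuits and $M=\Omega(n\log n/\log\log n)$ in general. At most $\sqrt n$ of these paths have at most $\frac12\log n$ gates. So there are $\Omega(nM\log n)$ pairs consisting of a path from an input to an output and a gate on this path.

Consider a gate $v$, and let $a$ be the largest number of gates on a path from an input to $v$, including $v$. At most $2^a$ paths lead from the inputs to $v$. A path from $v$ to an output has at most $d-a$ further gates. As the fanout is two, there are at most $2^{d-a+1}$ such paths. Thus, $v$ belongs to at most $2^{d+1}$ pairs, and the size is $\Omega(nM\log n/2^d)$.
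\end{proof}

\section{The Trade-Off}\label{sec:tradeoff}

Let $S_f(n,d)$ be the minimum size of a De Morgan adder circuit on $n$ bits with fanout at most $f$ and depth at most $d$.

\begin{theorem}[Trade-off theorem]\label{thm:main}
There is a constant $K$ such that the following statements hold for all $n\ge4$.
\begin{enumerate}
\item No De Morgan adder circuit has depth less than $\log n+\log\log n-K$, whatever its size and fanout.
\item For all integers $d\ge\log n+\log\log n+K$, we have
\[
S_2(n,d)=\Theta\Bigl(n+\frac{n^2\log^2n}{2^d}\Bigr)
\qquad\text{and}\qquad
S_f(n,d)=\Theta(n)\quad\text{for all }f\ge3 .
\]
The upper bounds are attained by monotone circuits.
\end{enumerate}
\end{theorem}

\begin{proof}
A formula of depth $d$ has at most $2^d$ leaves, so the first statement follows from Lemma~\ref{lem:demorgan}. The second one combines Theorems~\ref{thm:upper} and~\ref{thm:lower} with the bound $S_f(n,d)\ge n-1$.
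\end{proof}

Solving the bounds of Theorems~\ref{thm:upper} and~\ref{thm:lower} for $d$ answers the question of how fast a linear-size adder with fanout two can be.

\begin{corollary}\label{cor:linear}
There are monotone adder circuits with fanout two, size $O(n)$, and depth $\log n+2\log\log n+O(1)$. Every family of adder circuits with fanout two and size $O(n)$ has depth at least
\begin{enumerate}
\item $\log n+2\log\log n-O(1)$ if it consists of De Morgan circuits, and
\item $\log n+2\log\log n-\log\log\log n-O(1)$ if it consists of general circuits.\qed
\end{enumerate}
\end{corollary}

The results do not depend on the convention that an adder starts from generate and propagate signals.

\begin{corollary}
Theorem~\ref{thm:main} and Corollary~\ref{cor:linear}, with ``monotone'' replaced by ``De Morgan'', also hold for circuits that compute the bits of the sum from the bits $a_i,b_i$ of the summands.
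\end{corollary}

\begin{proof}
Computing the $g_i$, the $p_i$, and the sum bits $c_i\oplus p_i$ takes $O(n)$ gates and constant depth with fanout two. This gives the upper bounds.

For the lower bounds, let $i$ be odd with $n/2\le i<n$. Fix $a_i=b_i=0$, and for $j<i$, fix $b_j=1$ if $j$ is even and $b_j=0$ if $j$ is odd. Then bit $i$ of the sum becomes $a_{i-1}\lor(a_{i-2}\land(\dots(a_1\land a_0)\dots))$, which is the carry function~\eqref{eq:carry} on $(i+1)/2\ge n/4$ positions. Fixing inputs does not increase the depth or the number of leaves of a formula. So Lemmas~\ref{lem:demorgan} and~\ref{lem:general} apply to the formulas of $\Omega(n)$ outputs, and the proofs above go through unchanged.
\end{proof}

\section*{Conclusions}

For adders built from \AND{}, \OR{}, and negations, the achievable combinations of depth, size, and fanout are now known up to an additive constant in depth and a constant factor in size. Fanout three is as good as unbounded fanout. With fanout two, one must pay either a factor of $\log n$ in size or an additional $\log\log n$ in depth, and the optimum interpolates between these two choices.

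Two gaps remain. First, with \XOR{} gates, our lower bound on the size is a factor of $O(\log\log n)$ below the upper bound. This gap would close if Lemma~\ref{lem:demorgan} held for arbitrary gates, which we have not been able to prove. Second, our results are asymptotic, and we have not optimized the constants. For practical word lengths, exact methods such as that of~\cite{BHS} would have to be extended to size and fanout.

\end{document}
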